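\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\vA}{\mathcal A}
\newcommand{\vD}{\mathcal D}
\newcommand{\vH}{\mathcal H}
\newcommand{\vL}{\mathcal L}
\newcommand{\vO}{\mathcal O}
\newcommand{\vS}{\mathcal S}
\newcommand{\vT}{\mathcal T}
\newcommand{\vW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\ie}{\mathrm{ie}}
\newcommand{\ener}{\mathrm{ener}}
\newcommand{\wave}{\mathrm{wave}}
\newcommand{\amax}{{a_{\max}}}
\newcommand{\amin}{{a_{\min}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
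\DeclarePairedDelimiter\inp\langle\rangle
\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\norm\lVert\rVert
\DeclarePairedDelimiter\set\{\}
\newcommand\Step[1]{\par\medskip\noindent\textbf{#1}.\enspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\newtheorem{defns}[thm]{Definitions}
\numberwithin{equation}{section}

\title[Finite energy states of time-periodic systems]{Finite energy states of
time-periodic $N$-body systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skibsted has shown that for $N$-body Schr\"odinger operators with time-periodic
short-range potentials the ranges of the channel wave operators span the
subspace of scattering states of finite asymptotic energy. We give a short proof
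of this theorem, including the existence of the wave operators, under the same
hypotheses. The channels are separated by differences of resolvents of first
order observables, each built from a convex function. A single propagation
estimate controls all of them, and no energy cut-off is used. As in the original
proof we rely on the local decay estimate of M{\o}ller and Skibsted. The argument
also shows, for every $N$, that the kinetic energy of a scattering state
orthogonal to all channels tends to infinity. This was known for $N\leq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

For $N$ quantum particles with time-independent short-range interactions, every
state orthogonal to the bound states breaks up at large times into freely moving
bound clusters. For time-periodic interactions and $N\geq3$ it is not known
whether this is so. The states that do break up in this way were characterized
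by Skibsted \cite{Sk2}, and our purpose is to give a simple proof of his
characterization.

\subsection{The time-periodic model}\label{subsec:model}

Let $U(t)$ be the dynamics generated by $H(t)=p^2+V(t,x)$, where $V$ is a
short-range many-body potential of period one in $t$. The standard example is a
system of charged particles in a periodic electric field of mean zero, which
takes this form after a Galilean transformation, see \cite{MS} and
\cite[Subsection 1.2]{Sk2}. The scattering states are the vectors in the
absolutely continuous subspace $\vH_\ac$ of $U(1)$. Inside $\vH_\ac$ we have the
closed span $\vH^+_\wave$ of the ranges of the channel wave operators. Since
energy is not conserved, it is also natural to single out the subspace
$\vH^+_\ener$ of states whose kinetic energy stays bounded in probability, and
the subspace $\vH^+_\ie$ of states whose kinetic energy tends to infinity in
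probability.

\subsection{Results and method}\label{subsec:method}

We prove that for all $N$
\begin{equation}\label{eq:intro}
  \vH^+_\wave=\vH^+_\ener=\vH_\ac\ominus\vH^+_\ie .
\end{equation}
The first equality is the main theorem of \cite{Sk2}. The second is obtained
there for $N\leq3$ and left open for $N\geq4$. We do not prove asymptotic
completeness, which by \eqref{eq:intro} is the statement $\vH^+_\ie=\set0$.

A convex function adapted to the collision planes gives rise to a first order
observable $B(t)$ which increases along the evolution, up to an integrable error.
Without energy conservation there is no obvious way to make $B$ bounded. In
\cite{Sk2} this is done by products of cut-offs in an auxiliary Hamiltonian and
in several observables, and these have to be commuted with each other and with
square roots of second order operators. Three observations allow us to do without
such products.

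\begin{enumerate}[1)]
\item Our convex function is a smoothed maximum, with one entry for each cluster
decomposition $a$. If the entries are raised by a constant one at a time, all
intermediate functions are convex, and in the end $B$ has become $B+\sigma$ for a
number $\sigma>0$. This gives a telescoping sum
\[
  (B+\sigma-\ii)^{-1}-(B-\ii)^{-1}=\sum_a J_a ,
\]
where $J_a$ lives in the region in which the clusters of $a$ are far apart. We
use it in place of a partition of unity. No lower bound on a Hessian is needed.

\item The Heisenberg derivative of $(B-\ii)^{-1}$ is dominated by that of
$\arctan B$. The commutation error has size $t^{-3}p^2$, and it is integrable
because the expected kinetic energy grows at most linearly in time.

\item For a state of velocity zero the expectation of $\arctan B$ has almost the
same value at $t=0$ and at $t=\infty$. By 2) the state is then confined at all
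intermediate times, which local decay forbids. This gives the minimal velocity
bound.
\end{enumerate}

\subsection{Related literature and organization of the paper}\label{subsec:lit}

Time-independent completeness is due to Sigal and Soffer \cite{SS}, and the
time-periodic two-body case to Yajima \cite{Yaj}. Convex functions obtained by
smoothing a maximum over cluster decompositions come from the work of Graf
\cite{Gr}, Derezi\'nski \cite{De} and Yafaev \cite{Yaf}, and the geometric
argument in Step I of the proof of Lemma \ref{lem:G} is a variant of theirs. For
the time-scaled observables see \cite{Gr,De,DG,HS}. Our telescoping sum replaces
Yafaev's decomposition of his function into channel pieces. The limits in
Proposition \ref{prop:DS} are wave operators in the sense of Deift and Simon
\cite{DS}, and we obtain them by a version of Kato's smoothness method \cite{Ka}.

The closest work is \cite{Sk2}, together with its time-independent precursor
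\cite{Sk1}. Bounded increasing functions of Yafaev's observable are used there.
We also owe to \cite{Sk2} the idea that monotonicity, the slow growth of the
energy and the local decay estimate of \cite{MS} together yield a minimal
velocity bound. That velocity zero forces confinement to a region
$\abs x\leq t^\lambda$ with $\lambda<1$ is an idea from \cite{De}. For $N=3$ and
more regular potentials, minimal velocity estimates were derived from a Mourre
estimate by Adachi \cite{Ad}. No result of \cite{Sk1,Sk2} is used in our proofs.

Section \ref{sec:results} contains the hypotheses and the statements. The
observables are constructed in Section \ref{sec:constructions}, and the
propagation estimate is proved in Section \ref{sec:propagation}. Sections
\ref{sec:minimal}--\ref{sec:main} deduce from it the minimal velocity bound, the
existence of the wave operators and \eqref{eq:intro}, in this order.

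\section{$N$-body Hamiltonians, notation and results}\label{sec:results}

\subsection{Generalized $N$-body Hamiltonians}\label{subsec:Ham}

We work in the setting of \cite{Sk2}. Thus $\bX$ is a Euclidean space of
dimension $d$, and $\set{\bX_a}_{a\in\vA}$ is a finite family of distinct
subspaces which is stable under intersection and contains $\bX_\amin=\bX$ and
$\bX_\amax=\set0$. We write $a\leq b$ if $\bX_a\supseteq\bX_b$, and define
$a\vee b$ by $\bX_{a\vee b}=\bX_a\cap\bX_b$. With $\bX^a=\bX_a^\perp$, the
components of $x$ in $\bX^a$ and $\bX_a$ are denoted by $x^a$ and $x_a$, and
likewise for $p=-\ii\nabla$. The number $N$ is the maximal length of a chain in
$\vA$; it plays no role below. We put $V_\amin=0$.

\begin{cond}\label{cond}
For some $\mu\in(0,1/2)$ and every $a\neq\amin$, the function
$V_a\in C^2(\R\times\bX^a)$ is real and has period one in $t$. Uniformly in $t$,
as $\abs y\to\infty$,
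\begin{enumerate}[(1)]
\item $\partial_y^\gamma\partial_t^kV_a(t,y)=\vO(\abs y^{-\abs\gamma})$ whenever
$k\leq1$ and $k+\abs\gamma\leq2$,
\item $\partial_y^\gamma V_a(t,y)=\vO(\abs y^{-1-2\mu})$ whenever
$\abs\gamma\leq1$.
\end{enumerate}
\end{cond}

This is \cite[Condition 2.1]{Sk2}, and it is assumed from now on. Let
\[
  V^a=\sum_{b\leq a}V_b(t,x^b),\qquad H^a(t)=(p^a)^2+V^a,\qquad H_a(t)=p^2+V^a,
\]
the Hamiltonians acting on $L^2(\bX^a)$ and on $\vH=L^2(\bX)$, respectively. Here
$L^2(\set0)=\C$. Their propagators from time $0$ to time $t$ are $U^a(t)$ and
$U_a(t)=U^a(t)\otimes\e^{-\ii tp_a^2}$. For $a=\amax$ we drop the index. Note
that $H^a$ is again a Hamiltonian of the type considered, associated with the
subspaces $\bX_b\cap\bX^a$, $b\leq a$.

Let $\vW^k=\inp p^{-k}\vH$ be the Sobolev spaces, with norms $\norm\cdot_k$. For
$\psi\in\vW^2$ the orbit $\psi(t)=U_a(t)\psi$ is continuous in $\vW^2$ and solves
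the Schr\"odinger equation in $\vH$, see \cite[Section XIV.4]{Yo}. The derivative
of $\inp{\psi(t),H_a(t)\psi(t)}$ is $\inp{\psi(t),(\partial_tV^a)\psi(t)}$. As
$V^a$ and $\partial_tV^a$ are bounded, it follows that
\begin{equation}\label{eq:growth}
  \norm{\psi(t)}_1^2\leq\norm{\psi(s)}_1^2+C(1+t-s)\norm\psi^2;\quad s\leq t .
\end{equation}

We denote by $\vH_\pp$ and $\vH_\ac$ the pure point and the absolutely continuous
subspace of the monodromy operator $U(1)$. Let $\vT_{\mathrm p}$ be the set of
all eigenvalues of the operators $U^a(1)$, $a\in\vA$. The following theorem is
the only result of many-body theory that we quote. It is also the starting point
of \cite{Sk2}, where a stronger version with a gain of derivatives is needed.

\begin{thm}[\cite{MS}]\label{thm:MS}
The set $\vT_{\mathrm p}$ is closed and countable, and
$\vH=\vH_\pp\oplus\vH_\ac$. If $s>1/2$ and $g$ is a bounded Borel function on the
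unit circle whose support does not meet $\vT_{\mathrm p}$, then
\begin{equation}\label{eq:MS}
  \int_\R\norm{\inp x^{-s}U(t)g(U(1))\psi}^2\,\dd t\leq C\norm\psi^2;
  \quad\psi\in\vH .
\end{equation}
\end{thm}

\subsubsection{General notation}
We write $\inp x=(1+\abs x^2)^{1/2}$, $\inp S_\psi=\inp{\psi,S\psi}$ and
$\Re S=(S+S^*)/2$. The symbol $F(\cdots)$ is the characteristic function of the
indicated set, $\vS$ is the Schwartz space, and $C^\infty_{\mathrm b}$ is the
space of smooth functions that are bounded together with all derivatives. The
Heisenberg derivative for $H_a$ is $\bD_a=\partial_t+\ii[H_a(t),\cdot\,]$.

\subsection{Results}\label{subsec:results}

For each $a\neq\amax$ fix an orthonormal basis of eigenvectors for the pure point
subspace of $U^a(1)$. A \emph{channel} is a pair $\alpha=(a,u)$ with $u$ in this
basis, and its \emph{wave operator} is
\begin{equation}\label{eq:wave}
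  W_\alpha^+f=\lim_{t\to\infty}U(t)^*U_a(t)(u\otimes f);\quad f\in L^2(\bX_a).
\end{equation}
We only discuss $t\to+\infty$. The statements for $t\to-\infty$ follow by complex
conjugation, since Condition \ref{cond} is invariant under $t\to-t$.

\begin{thm}\label{thm:exist}
The limits \eqref{eq:wave} exist, and wave operators of different channels have
orthogonal ranges.
\end{thm}

\begin{defns}[\cite{Sk2}]\label{defs}
With $\psi(t)=U(t)\psi$, the wave operator subspace, the finite energy subspace
and the increasing energy subspace are
\begin{align*}
  \vH^+_\wave&=\textstyle\bigoplus_\alpha\ran(W^+_\alpha),\\
  \vH^+_\ener&=\set[\big]{\psi\in\vH_\ac\mid
    \lim_{E\to\infty}\limsup_{t\to\infty}\norm{F(p^2>E)\psi(t)}=0},\\
  \vH^+_\ie&=\set[\big]{\psi\in\vH_\ac\mid
    \lim_{t\to\infty}\norm{F(p^2<E)\psi(t)}=0\text{ for all }E>0}.
\end{align*}
\end{defns}

All three are closed subspaces. The main theorem contains \cite[Theorem
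2.10]{Sk2} and extends \cite[Proposition 2.11]{Sk2} to all $N$.

\begin{thm}\label{thm:main}
Under Condition \ref{cond}, and for every $N$,
\[
  \vH^+_\wave=\vH^+_\ener\quad\text{and}\quad
  \vH_\ac=\vH^+_\wave\oplus\vH^+_\ie .
\]
\end{thm}

On the way we prove the following minimal velocity bound, cf.\
\cite[Proposition 2.14]{Sk2}.

\begin{proposition}\label{prop:min}
For every $\psi\in\vH_\ac$,
\begin{equation}\label{eq:min}
  \lim_{\epsilon\to0}\limsup_{t\to\infty}\norm{F(\abs x<\epsilon t)U(t)\psi}=0 .
\end{equation}
\end{proposition}

\section{Convex functions and their observables}\label{sec:constructions}

\subsection{A chain of convex functions}\label{subsec:chain}

Enumerate $\vA=\set{a_1,\dots,a_n}$ in any way, and let
$\Lambda=1-y\cdot\nabla_y$. Given functions $G_0,\dots,G_n$, we write
\[
  G_a^-=G_{k-1}\quad\text{and}\quad G_a^+=G_k\quad\text{for }a=a_k .
\]

\begin{lemma}\label{lem:G}
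There are convex functions $G_0,\dots,G_n\in C^\infty(\bX)$ and constants
$\sigma,C>0$ with the following properties, where $G$ is any of the $G_k$ and
$a,b\in\vA$.
\begin{enumerate}[1)]
\item\label{G1} Any non-empty product of the operators
$\partial_1,\dots,\partial_d,\Lambda$ maps $G$ to a bounded function.
\item\label{G2} If $\abs{y^b}\leq1$, then $G(y)=G(y_b)$. In particular
$\nabla G(y)\in\bX_b$ there.
\item\label{G3} $\sum_a(G_a^+-G_a^-)=G_n-G_0=\sigma$.
\item\label{G4} If $G_a^+(y)\neq G_a^-(y)$, then $\abs{y^a}^2\leq C\inp y$, and
$\abs{y^b}>1$ for all $b\not\leq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quadratic form $\abs{y^a}^2+\abs{y^b}^2$ has kernel $\bX_{a\vee b}$. Hence
there is $C_0\geq1$ such that
$\abs{y^{a\vee b}}^2\leq C_0(\abs{y^a}^2+\abs{y^b}^2)$ for all $a,b$ and $y$. Let
$L=8C_0+2$, and define for $k=0,\dots,n$
\[
  g_k(s,y)=\max_{a\in\vA}\big(\abs{y_a}+s\rho^k_a\big),\qquad
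  \rho_a^k=\begin{cases}L^{\dim\bX^a}+1&\text{if }a\in\set{a_1,\dots,a_k},\\
  L^{\dim\bX^a}&\text{otherwise}.\end{cases}
\]
On $\R\times\bX$ the function $g_k$ is convex, Lipschitz and homogeneous of
degree one. Choose $0\leq\zeta\in C_{\mathrm c}^\infty(\R\times\bX)$ with
integral one and support in $\set{1<s<2,\ \abs z<1}$, and put
\begin{equation}\label{eq:G}
  G_k(y)=\iint g_k(s,y-z)\zeta(s,z)\,\dd s\,\dd z .
\end{equation}
These functions are smooth and convex. Since $g_n=g_0+s$, we have \ref{G3} with
$\sigma=\iint s\zeta\,\dd s\,\dd z$.

\Step{I} Let $s\geq1$, suppose that the maximum defining $g_k(s,y)$ is attained
at $a$, and put $r=s\rho_a^k\geq1$. We claim that
\begin{equation}\label{eq:cell}
  \abs{y^a}^2\leq2r\abs y,\quad\text{and}\quad\abs{y^b}>2\ \text{ for }b\not\leq a .
\end{equation}
Comparison with the entry $\amin$ gives $\abs y-\abs{y_a}\leq r$, and
multiplication by $\abs y+\abs{y_a}$ gives the first bound. If $b\not\leq a$,
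then $c=a\vee b$ has $\dim\bX^c>\dim\bX^a$, so that $\rho_c^k\geq L\rho_a^k/2$.
Comparison with the entry $c$ now gives
\[
  \abs y-\abs{y_c}\geq\abs{y_a}-\abs{y_c}\geq(L/2-1)r=4C_0r .
\]
Therefore $\abs y\geq4$ and $\abs{y^c}^2\geq4C_0r\abs y$, and finally
$\abs{y^b}^2\geq\abs{y^c}^2/C_0-\abs{y^a}^2\geq2r\abs y\geq8$.

\Step{II} If $\abs{y^b}\leq2$, then by \eqref{eq:cell} only entries $a\geq b$ can
attain the maximum, and these depend on $y_b$ only. This proves \ref{G2}. If
$g_k(s,y)\neq g_{k-1}(s,y)$, then the maximum defining $g_k(s,y)$ is attained at
$a_k$. So \ref{G4} follows from \eqref{eq:cell} as well.

\Step{III} Denote the integral \eqref{eq:G} by $I\zeta$, now for an arbitrary
test function $\zeta$. If $\zeta$ has integral zero, then $I\zeta$ is bounded,
because $g_k$ is Lipschitz. Clearly $\partial_jI\zeta=I(\partial_{z_j}\zeta)$. By
homogeneity $\lambda(I\zeta)(y/\lambda)=(I\zeta_\lambda)(y)$ with
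$\zeta_\lambda=\lambda^{-d-1}\zeta(\cdot/\lambda)$, and hence
$\Lambda I\zeta=I(\partial_\lambda\zeta_\lambda|_{\lambda=1})$. In both cases the
new test function has integral zero. Iteration gives \ref{G1}.
\end{proof}

\subsection{The observables}\label{subsec:obs}

Our observables depend on $t\geq0$ and on one small parameter $\kappa\in(0,1)$.
Constants denoted by $C$ are independent of both. Let
\[
  T=\kappa^{-4/\mu},\qquad\ell=\ell(t)=\kappa(t+T),\qquad y=x/\ell,\qquad
  q=2p/\kappa .
\]
Then $\ell\geq1$, and $q=-2\ii h\nabla_y$ with $h=(\kappa\ell)^{-1}\leq\kappa^6$.
Errors will be measured by $\omega(t)=\kappa^{-6}(t+T)^{-1-2\mu}$, which
satisfies
\begin{equation}\label{eq:omega}
  \kappa^{-1}\ell^{-1-2\mu}\leq\omega,\qquad h^3(t+T)\leq\omega,\qquad
  \int_0^\infty\omega\,\dd t=\frac{\kappa^2}{2\mu}.
\end{equation}

For $G\in\set{G_0,\dots,G_n}$ we define
\begin{equation}\label{eq:B}
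  B=B(t)=\kappa^{-1}\bD_a\big(\ell G(y)\big)
  =(\Lambda G)(y)+\Re\big((\nabla G)(y)\cdot q\big).
\end{equation}
This operator does not depend on $a$. Its coefficients are in
$C^\infty_{\mathrm b}$, so it is essentially self-adjoint on $\vS$, and the domain
of the closure contains $\vW^1$. The usual computation gives
\begin{align}\label{eq:DB}
\begin{split}
  \bD_aB&=A+Z_a;\\
  A&=(t+T)^{-1}(q-y)\cdot(\nabla^2G)(y)(q-y)\geq0,\\
  Z_a&=-\kappa^{-1}\ell^{-3}(\Delta^2G)(y)-2\kappa^{-1}(\nabla G)(y)\cdot\nabla V^a .
\end{split}
\end{align}
By Lemma \ref{lem:G} \ref{G2} the product $(\nabla G)(y)\cdot\nabla V_b$ vanishes
for $\abs{x^b}\leq\ell$. Hence
\begin{equation}\label{eq:Z}
  \norm{Z_a}\leq C\kappa^{-1}\ell^{-1-2\mu}\leq C\omega .
\end{equation}

Let $\vD^m$ be the class of operators $\sum_{\abs\gamma\leq m}f_\gamma(y)q^\gamma$
whose coefficients stay in a bounded subset of $C^\infty_{\mathrm b}$ as $t$ and
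$\kappa$ vary. By the Leibniz rule $[\vD^1,\vD^2]\subseteq h\vD^2$. For each
integer $k$, an element of $\vD^2$ maps $\vW^k$ to $\vW^{k-2}$ with norm at most
$C\kappa^{-2}$. We have $B\in\vD^1$. Also $(t+T)A\in\vD^2$, by Lemma \ref{lem:G}
\ref{G1} and the identities $(\nabla^2G)y=-\nabla\Lambda G$ and
$y\cdot(\nabla^2G)y=\Lambda^2G-\Lambda G$. Since $\kappa^{-2}(t+T)^{-1}=h$, we
obtain for $A_2:=[B,[B,A]]$ and for $[p^2,B]=\frac{\kappa^2}4[q^2,B]$ the bounds
\begin{equation}\label{eq:A2}
  \norm{A_2}_{\vL(\vW^1,\vW^{-1})}\leq Ch^3,\qquad
  \norm{[p^2,B]}_{\vL(\vW^2,\vH)}\leq Ch .
\end{equation}

The second bound says that $\inp p^2B\inp p^{-2}-B$ has norm at most $Ch$. From
now on $\kappa$ is so small that this is at most $1/2$. A Neumann series then
shows that the resolvents $R_\tau=(B-\ii\tau)^{-1}$, $\tau\in\R$, obey
\begin{equation}\label{eq:res}
  \norm{R_\tau}_{\vL(\vW^k)}\leq2/\abs\tau;\quad\abs\tau\geq1,
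\end{equation}
for $k=2$. By duality and interpolation \eqref{eq:res} holds for $\abs k\leq2$.
Moreover $B(t)\in\vL(\vW^1,\vH)$ is strongly $C^1$ in $t$, by Lemma \ref{lem:G}
\ref{G1}. These facts justify the identities
\begin{equation}\label{eq:DR}
  \bD_aR_\tau=-R_\tau(A+Z_a)R_\tau,\qquad
  [R_\tau,[R_{\tau'},A]]=R_\tau R_{\tau'}A_2R_{\tau'}R_\tau
\end{equation}
on $\vW^2$, for $\abs\tau,\abs{\tau'}\geq1$. We abbreviate $R=R_1$, so that
$R^*=R_{-1}$.

\subsection{Channel localization operators}\label{subsec:J}

Let $B_a^\pm$ be the observable \eqref{eq:B} for $G=G_a^\pm$, and let $B_0$ be the
one for $G=G_0$. We define operators $J_a=J_a(t)$ and functions $j_a$ on $\bX$ by
\[
  J_a=(B_a^+-\ii)^{-1}-(B_a^--\ii)^{-1},\qquad
  j_a=(G_a^+-\ii)^{-1}-(G_a^--\ii)^{-1}.
\]
The symbol $J_a^\#$ stands for either of $J_a$ and $J_a^*$. The observable of
$G_n=G_0+\sigma$ is $B_0+\sigma$, and therefore
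\begin{equation}\label{eq:telescope}
  \sum_{a\in\vA}J_a=(B_0+\sigma-\ii)^{-1}-(B_0-\ii)^{-1}
  =-\sigma(B_0+\sigma-\ii)^{-1}(B_0-\ii)^{-1}.
\end{equation}

\begin{lemma}\label{lem:J}
There are constants $r_0\geq1$ and $j_0\in\C\setminus\set0$, independent of $t$
and $\kappa$, such that the following holds.
\begin{enumerate}[1)]
\item\label{J1} $\norm{(H-H_a)J_a^\#}\leq C\omega$ for all $a\in\vA$.
\item\label{J2} $\norm{F(\abs x>r_0\ell)J^\#_\amax}\leq Ch$.
\item\label{J3} If $v\in\vH$ is supported in $\set{\abs x\leq\ell}$, then
$Bv=G(0)v$ for each $G$, and $J_\amax v=j_0v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in C^\infty_{\mathrm b}(\bX)$ vanish on $\supp(G_a^+-G_a^-)$. On $\vW^1$
we have $(B_a^+-\ii)J_a=(B_a^--B_a^+)(B_a^--\ii)^{-1}$, and this is annihilated
by $\eta(y)$. Thus
\begin{equation}\label{eq:eta}
  (B_a^+-\ii)\eta(y)J_a=[B_a^+,\eta(y)]J_a
  =-2\ii h\,(\nabla G_a^+\cdot\nabla\eta)(y)J_a .
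\end{equation}
The same computation applies to $J_a^*$, with $B_a^++\ii$ on the left. Hence
\[
  \norm{\eta(y)J_a^\#}\leq4h\sup\abs{\nabla G_a^+\cdot\nabla\eta}.
\]
For $a=\amax$ the support of $G_a^+-G_a^-$ is compact by Lemma \ref{lem:G}
\ref{G4}, and \ref{J2} follows.

For $b\not\leq a$ we can take for $\eta$ any smooth function of $y^b$ supported
in $\set{\abs{y^b}<1}$. Then $\nabla G_a^+\cdot\nabla\eta=0$ by Lemma \ref{lem:G}
\ref{G2}. So $F(\abs{x^b}<\ell)J_a^\#=0$, and
$\norm{V_bJ_a^\#}\leq C\ell^{-1-2\mu}$. This proves \ref{J1}.

By Lemma \ref{lem:G} \ref{G2} with $b=\amax$, each $G$ is constant on the unit
ball. This gives \ref{J3} with $j_0=j_\amax(0)$, first for smooth $v$ and then by
closedness of $B$. Finally $G_\amax^+(0)-G^-_\amax(0)=\sigma$ by Lemma
\ref{lem:G} \ref{G3} and \ref{G4}, so $j_0\neq0$.
\end{proof}

\section{A propagation estimate}\label{sec:propagation}

\subsection{Integral estimate}\label{subsec:integral}

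To each $G$ we associate the non-negative form
\[
  Q=Q(t)=\tfrac12\big(RAR^*+R^*AR\big).
\]

\begin{proposition}\label{prop:Q}
Let $a\in\vA$, $\psi\in\vW^2$ and $\psi(t)=U_a(t)\psi$. For $0\leq s\leq s'$,
\begin{equation}\label{eq:Q}
  \int_s^{s'}\inp Q_{\psi(t)}\,\dd t\leq
  \Big[\inp{\arctan B(t)}_{\psi(t)}\Big]_{t=s}^{t=s'}
  +C\kappa^2\Big(\norm\psi^2+\frac{\norm{\psi(s)}_1^2}{s+T}\Big).
\end{equation}
\end{proposition}

\begin{proof}
For real $\lambda$ we have
$\arctan\lambda=\int_1^\infty\Re(\lambda-\ii\tau)^{-1}\,\dd\tau$, and the integral
of the absolute value is at most $\pi/2$. Hence
$\inp{\arctan B}_{\psi(t)}=\int_1^\infty\Re\inp{R_\tau}_{\psi(t)}\,\dd\tau$. By
\eqref{eq:res} and \eqref{eq:DR} the $t$-derivative of the integrand is
$\vO(\tau^{-2})$, locally uniformly in $t$. So we may differentiate under the
integral, and as a form on $\vW^2$
\[
  \bD_a\arctan B=-\Re\int_1^\infty R_\tau(A+Z_a)R_\tau\,\dd\tau .
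\]
Written out for $\tau'=\tau$ and for $(\tau,\tau')=(1,-1)$, the second identity
of \eqref{eq:DR} reads
\begin{align*}
  2R_\tau AR_\tau&=R_\tau^2A+AR_\tau^2-R_\tau^2A_2R_\tau^2,\\
  RR^*A+ARR^*&=2Q+RR^*A_2RR^* .
\end{align*}
Furthermore $\int_1^\infty R_\tau^2\,\dd\tau=\ii R$ and $\Re(\ii R)=-RR^*$.
Combining these formulas we get the exact expression
\[
  \bD_a\arctan B=Q+\tfrac12RR^*A_2RR^*
  +\Re\int_1^\infty\big(\tfrac12R_\tau^2A_2R_\tau^2-R_\tau Z_aR_\tau\big)\,\dd\tau .
\]
By \eqref{eq:Z}--\eqref{eq:res}, and then by \eqref{eq:growth} and
\eqref{eq:omega}, we conclude that for $t\geq s$
\begin{align*}
  \abs[\Big]{\frac\dd{\dd t}\inp{\arctan B}_{\psi(t)}-\inp Q_{\psi(t)}}
  &\leq Ch^3\norm{\psi(t)}_1^2+C\omega\norm\psi^2\\
  &\leq C\omega\Big(\norm\psi^2+\frac{\norm{\psi(s)}_1^2}{s+T}\Big).
\end{align*}
It remains to integrate, using \eqref{eq:omega}.
\end{proof}

\subsection{Deift--Simon wave operators}\label{subsec:DS}

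Let $Q_a$ be the sum of the two forms $Q$ belonging to $G_a^+$ and $G_a^-$. Let
$b,c\in\set{a,\amax}$, and consider $\varphi(t)=U_b(t)\varphi$ and
$\psi(t)=U_c(t)\psi$ with $\varphi,\psi\in\vW^2$. The derivative of
$\inp{\varphi(t),J_a^\#\psi(t)}$ is the corresponding matrix element of
\[
  \bD_aJ_a^\#+\ii(H_b-H_a)J_a^\#-\ii J_a^\#(H_c-H_a).
\]
The last two terms are bounded by Lemma \ref{lem:J} \ref{J1}. For the first one
we use \eqref{eq:DR}, \eqref{eq:Z} and the Cauchy--Schwarz inequality for the
form $A\geq0$. The latter gives
\[
  \abs{\inp{v,RARw}}\leq\inp{RAR^*}_v^{1/2}\inp{R^*AR}_w^{1/2}
  \leq2\inp Q_v^{1/2}\inp Q_w^{1/2},
\]
and the same final bound for $R^*AR^*$. Altogether
\begin{equation}\label{eq:Kato}
  \abs[\Big]{\frac\dd{\dd t}\inp{\varphi(t),J_a^\#\psi(t)}}
  \leq2\inp{Q_a}_{\varphi(t)}^{1/2}\inp{Q_a}_{\psi(t)}^{1/2}
  +C\omega\norm\varphi\norm\psi .
\end{equation}

\begin{proposition}\label{prop:DS}
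For fixed $\kappa$, $a\in\vA$ and $b,c\in\set{a,\amax}$, the operators
$\Omega(t)=U_b(t)^*J_a^\#(t)U_c(t)$ converge strongly as $t\to\infty$.
\end{proposition}

\begin{proof}
Since $\norm{\Omega(t)}\leq2$, it suffices to consider $v(t)=\Omega(t)\psi$ for
$\psi\in\vW^2$. The bound \eqref{eq:Q} is not uniform on the unit ball of $\vH$,
so we test $v(t)$ only against its own earlier values.

Fix $s\geq0$ and take $\varphi=v(s)$, that is $\varphi(s)=J_a^\#(s)\psi(s)$. By
\eqref{eq:res} and \eqref{eq:growth} this vector is in $\vW^2$, and
$\norm{\varphi(s)}_1^2\leq C(s+T)\norm\psi_1^2$. Proposition \ref{prop:Q} yields
\[
  \int_s^\infty\inp{Q_a}_{\varphi(t)}\,\dd t\leq C\norm\psi_1^2
  \quad\text{and}\quad
  \int_0^\infty\inp{Q_a}_{\psi(t)}\,\dd t<\infty,
\]
with $C$ independent of $s$. Integrating \eqref{eq:Kato} we find that
\[
  \varepsilon(s):=\sup_{t\geq s}\,\abs{\inp{v(s),v(t)-v(s)}}\to0
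  \quad\text{as }s\to\infty .
\]
For $t\geq s$ it follows that
\[
  0\leq\norm{v(t)-v(s)}^2\leq\norm{v(t)}^2-\norm{v(s)}^2+2\varepsilon(s).
\]
This shows first that $\liminf\norm{v(t)}\geq\limsup\norm{v(s)}$, so that
$\norm{v(t)}$ converges. It then shows that $v(t)$ is Cauchy.
\end{proof}

\section{Proof of Proposition \ref{prop:min}}\label{sec:minimal}

In this section $J=J_\amax$, and all states evolve by $U(t)$. Call
$\varphi\in\vH$ \emph{slow} if $\norm{F(\abs x>\epsilon t)\varphi(t)}\to0$ for
every $\epsilon>0$. The slow vectors form a closed subspace. It contains
$\vH_\pp$, because by periodicity an eigenvector of $U(1)$ has a precompact
orbit.

\Step{I} For every $\varphi\in\vH_\ac$ we have
\begin{equation}\label{eq:mean}
  \lim_{\kappa\to0}\frac1T\int_0^T\norm{F(\abs x\leq r_0\ell)\varphi(t)}^2\,\dd t=0 .
\end{equation}
Indeed, since $\vT_{\mathrm p}$ is closed and countable, we may assume by density
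that $\varphi=g(U(1))\varphi$ with $g$ as in Theorem \ref{thm:MS}. On $[0,T]$ we
have $\ell\leq2T^{1-\mu/4}$. By \eqref{eq:MS} the mean value is therefore
$\vO(T^{2s(1-\mu/4)-1})$, and the exponent is negative for $s$ close to $1/2$.

\Step{II} We show that $\vH_\ac$ contains no slow unit vector. Suppose that
$\varphi$ is one. Let $\delta>0$, and choose a unit vector $\chi\in\vW^2$ with
$\norm{\chi-\varphi}\leq\delta$. Put $m(t)=\norm{F(\abs x>\ell)\chi(t)}$. Since
$\ell(0)=\kappa T\to\infty$ as $\kappa\to0$, and since $\varphi$ is slow, we have
for all small $\kappa$
\[
  m(0)\leq\delta,\qquad\limsup_{t\to\infty}m(t)\leq\delta,\qquad
  \kappa^2\norm\chi_1^2\leq\delta .
\]
Lemma \ref{lem:J} \ref{J3} implies that
\[
  \abs{\inp{\arctan B}_{\chi(t)}-\arctan G(0)}\leq\pi m(t),\qquad
  \abs{\inp{J}_{\chi(t)}-j_0}\leq4m(t).
\]
By the first of these bounds and \eqref{eq:Q},
$\int_0^\infty\inp{Q_\amax}_{\chi(t)}\,\dd t\leq C\delta$. By the second bound at
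$t=0$ and \eqref{eq:Kato}, it follows that
\[
  \abs{\inp J_{\chi(t)}-j_0}\leq C\delta\quad\text{for all }t\geq0 .
\]
On the other hand, Lemma \ref{lem:J} \ref{J2} gives
\[
  \abs{\inp J_{\chi(t)}}\leq2\norm{F(\abs x\leq r_0\ell)\varphi(t)}+2\delta+C\kappa^6 .
\]
We average over $[0,T]$ and let $\kappa\to0$. By \eqref{eq:mean} the result is
$\abs{j_0}\leq C\delta$, with $C$ independent of $\delta$. This contradicts
$j_0\neq0$.

\Step{III} Suppose that \eqref{eq:min} fails for some $\psi\in\vH_\ac$. Then there
are $t_k\to\infty$ and $\epsilon_k\to0$ such that the vectors
\[
  \varphi_k=U(t_k)^*F(\abs x<\epsilon_kt_k)U(t_k)\psi
\]
have norms bounded away from zero. We may assume that they converge weakly to
some $\varphi$. Then $\inp{\psi,\varphi}=\lim\norm{\varphi_k}^2>0$.

Fix $\kappa$ and let $\Omega(t)=U(t)^*J(t)U(t)$. By Proposition \ref{prop:DS}, both
$\Omega(t)$ and $\Omega(t)^*$ converge strongly, say to $\Omega$ and $\Omega^*$.
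By Lemma \ref{lem:J} \ref{J3}, $\Omega(t_k)\varphi_k=j_0\varphi_k$ for large $k$.
Taking weak limits we get $\Omega\varphi=j_0\varphi$, which means that
$\norm{J(t)\varphi(t)-j_0\varphi(t)}\to0$. Now Lemma \ref{lem:J} \ref{J2} shows
that $\norm{F(\abs x>r_0\ell)\varphi(t)}\to0$. As $\kappa$ can be taken
arbitrarily small, $\varphi$ is slow. Its component in $\vH_\ac$ is then slow too,
and so it vanishes by Step II. Hence $\inp{\psi,\varphi}=0$, a contradiction.
\qed

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

By a \emph{channel motion of type} $a\in\vA$ we mean a function
\[
  \theta_f(t)=U^a(t)u\otimes\e^{-\ii tp_a^2}f,
\]
where $u$ is a normalized eigenvector of $U^a(1)$ and $f\in L^2(\bX_a)$. The type
$\amax$ is allowed, and gives the orbits of the eigenvectors of $U(1)$. By
periodicity,
\begin{equation}\label{eq:compact}
  \set{U^a(t)u\otimes f\mid t\in\R}\ \text{ is precompact in }\vH .
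\end{equation}
We write $v(t)\approx w(t)$ if $\norm{v(t)-w(t)}\to0$ as $t\to\infty$, and
$q_a=2p_a/\kappa$.

\begin{lemma}\label{lem:motion}
Fix $\kappa$, and let $\theta_f$ be of type $a$. For every bounded continuous
function $\Phi$ on $\bX$ and every $b\in\vA$,
\[
  \Phi(y)\theta_f\approx\theta_{\Phi(q_a)f},\qquad
  J_b\theta_f\approx\theta_{j_b(q_a)f},\qquad
  J_b^*\theta_f\approx\theta_{\overline{j_b}(q_a)f}.
\]
\end{lemma}

\begin{proof}
Write $\widetilde S=\e^{\ii tp_a^2}S\e^{-\ii tp_a^2}$. By \eqref{eq:compact} it
suffices to show that $\Phi(\widetilde y)\to\Phi(q_a)$ and
$(\widetilde B\mp\ii)^{-1}\to(G(q_a)\mp\ii)^{-1}$ strongly. We have
$\widetilde y=(x+2tp_a)/\ell$, so that for $\xi\in\bX$
\[
  \e^{\ii\xi\cdot\widetilde y}
  =\e^{\ii t\abs{\xi_a}^2/\ell^2}\e^{\ii\xi\cdot x/\ell}\e^{2\ii t\xi\cdot p_a/\ell}
  \to\e^{\ii\xi\cdot q_a}\quad\text{strongly}.
\]
The first assertion follows for $\Phi\in\vS$ by Fourier inversion, and then for
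$\Phi\in C_0(\bX)$. For general $\Phi$ it then holds on the vectors $\Psi(q_a)v$
with $\Psi\in C_0(\bX)$, and these are dense.

Consequently, for $v\in\vW^1$,
\[
  \widetilde Bv\to\big((\Lambda G)(q_a)+(\nabla G)(q_a)\cdot q\big)v=G(q_a)v .
\]
In the last step we used that $\nabla G$ maps $\bX_a$ into $\bX_a$. Since
$(G(q_a)\mp\ii)^{-1}$ preserves $\vW^1$, the resolvent identity gives the second
assertion.
\end{proof}

\Step{I} We prove existence. Fix a channel $(a,u)$. The vectors $f$ for which
$U(t)^*\theta_f(t)$ converges form a closed subspace of $L^2(\bX_a)$. By
Proposition \ref{prop:DS} and Lemma \ref{lem:motion} it contains the range of
$j_a(2p_a/\kappa)$ for every small $\kappa$. So it suffices to show that for
almost every $\xi\in\bX_a$ we have $j_a(2\xi/\kappa)\neq0$ once $\kappa$ is small
enough.

Almost every $\xi\in\bX_a$ has $\xi^b\neq0$ for all $b\gneq a$. Fix such a $\xi$,
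let $y=2\xi/\kappa$, and apply Lemma \ref{lem:G} \ref{G4} to $G_b^\pm$ with
$b\neq a$. If $a\not\leq b$, then $G_b^+(y)=G_b^-(y)$ because $y^a=0$. If
$b\gneq a$, the same holds for small $\kappa$ because
$\abs{y^b}^2/\inp y\to\infty$. Hence $G_a^+(y)-G_a^-(y)=\sigma$ by Lemma
\ref{lem:G} \ref{G3}, and $j_a(y)\neq0$.

\Step{II} We prove orthogonality. For two channels with the same $a$ it is clear.
Let $\theta_f$ and $\theta'_{f'}$ be channel motions of different types
$a,b\in\vA$, say with $\bX_b\not\subseteq\bX_a$. The function
$\Phi_k(y)=\e^{-k\abs{y^a}}$ equals one on $\bX_a$, so Lemma \ref{lem:motion}
gives
\[
  \limsup_{t\to\infty}\,\abs{\inp{\theta_f(t),\theta'_{f'}(t)}}
  \leq\norm f\,\norm{\Phi_k(q_b)f'} .
\]
As $k\to\infty$ we have $\Phi_k\to0$ almost everywhere on $\bX_b$. Hence the
left-hand side is zero.
\qed

\medskip
Since the type $\amax$ was allowed in Step II, we have also shown that
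$\vH^+_\wave\perp\vH_\pp$. Moreover $F(p^2>E)$ commutes with $\e^{-\ii tp_a^2}$,
so \eqref{eq:compact} implies that $\sup_t\norm{F(p^2>E)\theta_f(t)}\to0$ as
$E\to\infty$. Thus
\begin{equation}\label{eq:easy}
  \vH^+_\wave\subseteq\vH^+_\ener .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proposition}\label{prop:escape}
Let $\psi\in\vH$ and $\psi(t)=U(t)\psi$. Suppose that
$\inp{\theta(t),\psi(t)}\to0$ as $t\to\infty$ for every channel motion $\theta$.
Then $\norm{\psi(t)}_{-1}\to0$.
\end{proposition}

\begin{proof}
The hypothesis for the type $\amax$ says that $\psi\perp\vH_\pp$. We use induction
on $\dim\bX$. If $\bX=\set0$, then $\psi=0$. So let $\dim\bX\geq1$, and assume the
assertion for all the Hamiltonians $H^a$ with $a\neq\amax$.

\Step{I} We show that for fixed $\kappa$
\begin{equation}\label{eq:Ja}
  \norm{J_a\psi(t)}_{-1}\to0;\quad a\neq\amax .
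\end{equation}
By Proposition \ref{prop:DS}, $J_a\psi(t)\approx U_a(t)\varphi$ for some
$\varphi\in\vH$. If $\theta$ is a channel motion, then by Lemma \ref{lem:motion}
$J_a^*\theta$ is asymptotic to a channel motion. Hence
\begin{equation}\label{eq:orth}
  \inp{\theta(t),U_a(t)\varphi}=\inp{J_a^*\theta(t),\psi(t)}+o(1)\to0 .
\end{equation}
Expand $\varphi=\sum_k\varphi_k\otimes e_k$, where $(e_k)$ is an orthonormal basis
of $L^2(\bX_a)$. If $\theta^a$ is a channel motion for $H^a$, then
$\theta^a(t)\otimes\e^{-\ii tp_a^2}e_k$ is one for $H$, and \eqref{eq:orth}
becomes $\inp{\theta^a(t),U^a(t)\varphi_k}\to0$. By the induction hypothesis
\[
  \norm{U_a(t)(\varphi_k\otimes e_k)}_{-1}
  \leq\norm{\inp{p^a}^{-1}U^a(t)\varphi_k}\to0
\]
for each $k$. Since the expansion converges in $\vH$, we get
$\norm{U_a(t)\varphi}_{-1}\to0$. This is \eqref{eq:Ja}.

\Step{II} Choose $\eta\in C^\infty(\bX)$ with $0\leq\eta\leq1$, such that $\eta=0$
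for $\abs y\leq2r_0$ and $\eta=1$ for $\abs y\geq3r_0$. Let
\[
  K=-\sigma^{-1}\eta(y)(B_0-\ii)(B_0+\sigma-\ii)\in\vD^2 .
\]
By \eqref{eq:telescope} we have $\eta(y)\psi(t)=\sum_aKJ_a\psi(t)$. For fixed
$\kappa$ the operator $K$ is bounded from $\vW^{-1}$ to $\vW^{-3}$, uniformly in
$t$. So the terms with $a\neq\amax$ tend to zero in $\vW^{-3}$ by \eqref{eq:Ja}.
The remaining term does so too, by Lemma \ref{lem:J} \ref{J2}, because
$K=KF(\abs x>r_0\ell)$ on $\vH$. Therefore
\[
  \limsup_{t\to\infty}\norm{\psi(t)}_{-3}
  \leq\limsup_{t\to\infty}\norm{F(\abs x<4r_0\kappa t)\psi(t)} .
\]
The left-hand side does not depend on $\kappa$, and by Proposition \ref{prop:min}
the right-hand side tends to zero with $\kappa$. Since $\norm{\psi(t)}$ is
constant, interpolation gives $\norm{\psi(t)}_{-1}\to0$.
\end{proof}

By Theorem \ref{thm:exist}, every $\psi\in\vH_\ac\ominus\vH^+_\wave$ satisfies the
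hypothesis of Proposition \ref{prop:escape}. As
$\norm{F(p^2<E)v}\leq(1+E)^{1/2}\norm v_{-1}$, we conclude that
\begin{equation}\label{eq:hard}
  \vH_\ac\ominus\vH^+_\wave\subseteq\vH^+_\ie .
\end{equation}
The subspaces $\vH^+_\ener$ and $\vH^+_\ie$ are orthogonal, since for all $t$
and $E$
\[
  \abs{\inp{\varphi,\psi}}\leq\norm{F(p^2>E)\varphi(t)}\,\norm\psi
  +\norm\varphi\,\norm{F(p^2<E)\psi(t)} .
\]
Together with \eqref{eq:easy} and \eqref{eq:hard} this gives
\[
  \vH^+_\wave\subseteq\vH^+_\ener\subseteq\vH_\ac\ominus\vH^+_\ie
  \subseteq\vH^+_\wave ,
\]
and Theorem \ref{thm:main} follows.
\qed

\begin{thebibliography}{Sk2}

\bibitem[Ad]{Ad} T. Adachi, \emph{On the Mourre estimates for three-body Floquet
Hamiltonians}, arXiv:1904.10190.

\bibitem[DS]{DS} P. Deift, B. Simon, \emph{A time-dependent approach to the
completeness of multiparticle quantum systems}, Comm. Pure Appl. Math.
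\textbf{30} (1977), 573--583.

\bibitem[De]{De} J. Derezi\'nski, \emph{Asymptotic completeness of long-range
$N$-body quantum systems}, Ann. of Math. \textbf{138} (1993), 427--476.

\bibitem[DG]{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering theory of
classical and quantum $N$-particle systems}, Berlin, Springer 1997.

\bibitem[Gr]{Gr} G.M. Graf, \emph{Asymptotic completeness for $N$-body
short-range quantum systems: a new proof}, Commun. Math. Phys. \textbf{132}
(1990), 73--101.

\bibitem[HS]{HS} W. Hunziker, I.M. Sigal, \emph{Time-dependent scattering theory
of $N$-body quantum systems}, Rev. Math. Phys. \textbf{12} (2000), 1033--1084.

\bibitem[Ka]{Ka} T. Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem[MS]{MS} J.S. M{\o}ller, E. Skibsted, \emph{Spectral theory of
time-periodic many-body systems}, Adv. Math. \textbf{188} (2004), 137--221.

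\bibitem[SS]{SS} I.M. Sigal, A. Soffer, \emph{The $N$-particle scattering
problem: asymptotic completeness for short-range systems}, Ann. of Math.
\textbf{126} (1987), 35--108.

\bibitem[Sk1]{Sk1} E. Skibsted, \emph{Asymptotic completeness for short-range
$N$-body systems revisited}, arXiv:2410.24078.

\bibitem[Sk2]{Sk2} E. Skibsted, \emph{Finite energy subspace for time-periodic
Schr\"odinger operators}, arXiv:2602.05719.

\bibitem[Yaf]{Yaf} D.R. Yafaev, \emph{Radiation conditions and scattering theory
for $N$-particle Hamiltonians}, Commun. Math. Phys. \textbf{154} (1993),
523--554.

\bibitem[Yaj]{Yaj} K. Yajima, \emph{Scattering theory for Schr\"odinger equations
with potentials periodic in time}, J. Math. Soc. Japan \textbf{29} (1977),
729--743.

\bibitem[Yo]{Yo} K. Yosida, \emph{Functional Analysis}, Berlin, Springer 1965.

\end{thebibliography}
\end{document}
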